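\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cl}{\overline{\Omega}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Homothetic convex representations of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convex bodies $C$ for which the planar graphs are exactly
the intersection graphs of homothets of $C$ covering no point three times.
Every body works, except those having two parallel sides one of which is a
longest chord in its direction.
\end{abstract}

\section{Introduction}

A \emph{convex body} is a compact convex subset $C$ of the plane with
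non-empty interior, and a \emph{homothet} of $C$ is a set $x+rC$ with $r>0$.
An \emph{intersection representation} of a graph gives each vertex $v$ a
shape $K_v$, so that two shapes meet exactly when their vertices are
adjacent. It is \emph{simple} if no three shapes have a common point. Two
intersecting shapes \emph{overlap} if their interiors meet, and they
\emph{touch} otherwise.

Koebe~\cite{Koe36} represented every planar graph by touching disks.
Schramm~\cite{Sch90} extended this to homothets of any smooth convex body.
For bodies with corners his theorem gives a packing that may degenerate:
three shapes may share a point, and whole parts of the graph may collapse
onto it. For some bodies, such as the regular pentagon~\cite{FSS18}, this
cannot happen. For triangles it does happen~\cite{GLP12}, but Gon\c{c}alves,
L\'ev\^eque and Pinlou showed that small overlaps repair the packing.

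\begin{theorem}[\cite{GLP19}]\label{thm:GLP}
The planar graphs are the graphs admitting a simple intersection
representation with homothetic triangles.
\end{theorem}

Parallelograms cannot replace triangles, as $K_{2,2,2}$ is not an
intersection graph of axis-parallel rectangles~\cite{Rob69}. One may expect
them to be the only exception. We show that there are others, and we find
them all. Call $C$ \emph{trapezoidal} if, in suitable affine coordinates,
\begin{equation}\label{eq:pos}
[0,1]\times\{0\}\subseteq C\subseteq[0,1]^2
\quad\text{and}\quad
C\cap([0,1]\times\{1\})\text{ is a segment of positive length.}
\end{equation}
Equivalently, $C$ has two parallel sides, and one of them is a longest chord
in its direction.

\begin{theorem}\label{thm:main}
For a convex body $C$, the following are equivalent.
\begin{itemize}
\item[(i)] The planar graphs are the graphs admitting a simple intersection
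representation with homothets of $C$.
\item[(ii)] $C$ is not trapezoidal.
\end{itemize}
\end{theorem}

Besides triangles, this covers the regular hexagon, the half-disk, the
Reuleaux triangle and all polygons without parallel sides. For many of the
exceptions, simplicity is the only thing that fails. Call $C$ \emph{boxed}
if (\ref{eq:pos}) can be achieved with $[0,1]\times[0,\delta]\subseteq C$ for
some $\delta>0$.

\begin{theorem}\label{thm:nonsimple}
If $C$ is not boxed, then every planar graph is an intersection graph of
homothets of $C$.
\end{theorem}

A centrally symmetric trapezoidal body is a parallelogram, and so is a boxed
quadrilateral. This gives the following.

\begin{corollary}
Let $C$ be centrally symmetric, or a quadrilateral. Every planar graph is an
intersection graph of homothets of $C$ if and only if $C$ is not a
parallelogram.
\end{corollary}

We follow the plan of~\cite{GLP19}: take a Schramm packing, open its triple
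points, and fill the holes by induction. In~\cite{GLP19} a triple point is
opened by explicit local moves that are particular to triangles. Here we
move the whole packing, and for this we prove that the contact constraints
are independent. Independence results of this kind are known for
disks~\cite{CGT19} and for smooth, strictly convex, symmetric
bodies~\cite{Dew20}. To deal with corners and triple points we use a maximum
principle for a lifting in the style of Maxwell~\cite{Max64}.
Section~\ref{sec:simple} proves that (ii) implies (i).
Section~\ref{sec:trap} proves the converse and Theorem~\ref{thm:nonsimple}.

\section{Simple representations with homothetic convex bodies}\label{sec:simple}

All shapes are homothets $K_v=x_v+r_vC$, and \emph{moving} a shape means
changing $(x_v,r_v)$. Enlarging all shapes slightly about interior points
preserves the graph and simplicity, and makes adjacent shapes overlap. After
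that, small moves change neither the graph nor simplicity.

Homothets are pseudodisks (see~\cite[Lemma~2]{BJK14}), so Lemma~3
of~\cite{GLP19} applies to them. A shape contained in another one represents
a leaf of a simple representation, and can be ignored. We record that lemma
together with the drawing built in its proof.

\begin{lemma}[\cite{GLP19}]\label{lem:draw}
A graph with a simple representation by homothets of $C$ is planar. If it
has no leaf, it has a plane drawing in which each vertex $u$ is a point of
$K_u$, and each edge $uv$ is a curve in $K_u\cup K_v$ that avoids all the
other shapes.
\end{lemma}

Every planar graph is an induced subgraph of a triangulation, so it remains
to represent triangulations. We start from the Convex Packing Theorem
(see also~\cite{GLP12,FSS18} for this formulation).

\begin{theorem}[Schramm~\cite{Sch90}]\label{thm:schramm}
Let $T$ be a triangulation with outer vertices $a,b,c$. Let $\Omega$ be a
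bounded Jordan domain whose boundary is divided by three points into arcs
$Q_a,Q_b,Q_c$. There are sets $Q_v\subseteq\cl$, one for each inner vertex
and each a point or a homothet of $C$, such that no set meets the interior
of another, and $Q_u\cap Q_v\neq\emptyset$ for every edge $uv$.
\end{theorem}

Call $v$ and $Q_v$ \emph{proper} if $Q_v$ is not a point. A point lying in
three proper sets is \emph{bad}.

\begin{lemma}\label{lem:proper}
Suppose that $T$ has an inner vertex and that no point lies in four proper
sets. Then the proper vertices induce a triangulation $T'$ with an inner
vertex, and $T'$ is the intersection graph of the proper sets. The three
sets at a bad point form an inner face of $T'$, called a \emph{bad face}.
The triangulation $T$ is obtained from $T'$ by filling some bad faces.
\end{lemma}

\begin{proof}
Let $D$ be a component of the subgraph induced by the improper vertices. All
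of $D$ is represented by one point, which lies in the set of every neighbor
of $D$. So $D$ has at most three neighbors. They are not $a,b,c$, as the
three arcs have no common point. Hence they separate $D$ from an outer
vertex. They therefore form a separating triangle, whose interior is $D$. It
follows that $T'$ is a triangulation with an inner vertex.

We now draw the intersection graph of the proper sets. Choose any point
$p_{uv}\in Q_u\cap Q_v$ for each intersecting pair. Place each inner vertex
in the interior of its set, and $a,b,c$ outside $\cl$. Draw $uv$ through
$p_{uv}$, each half running in the interior of the set of its end (outside
$\cl$ for an outer end). This can be done so that, apart from their ends,
edges meet only at bad points, where they touch without crossing. Push each
edge through a bad point slightly off that point, away from the third set.
The drawing is now plane. Since $T'$ is maximal planar, it is the whole
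intersection graph. If the three edges at a bad point are all drawn through
it, then after the push they bound a face containing that point.
\end{proof}

Two points $s,s'\in\partial C$ are \emph{antipodal} if some $n\ne0$ is an
outer normal of $C$ at $s$ while $-n$ is an outer normal at $s'$. In that
case $n\cdot s>n\cdot s'$. If $K_u$ and $K_v$ touch at $p$, then the points
$s_u=(p-x_u)/r_u$ and $s_v=(p-x_v)/r_v$ are antipodal. We write $\ell_{uv}$
for a line separating $K_u$ from $K_v$, and $n_{uv}=-n_{vu}$ for a normal to
it that points towards $K_v$. This line contains $K_u\cap K_v$. The first
part of the next lemma goes back to Danzer and Gr\"unbaum~\cite{DG62}.

\begin{lemma}\label{lem:anti}
Three pairwise antipodal points are never collinear, and four exist only if
$C$ is a parallelogram. If $C$ is not trapezoidal, it has finitely many
triples of pairwise antipodal points.
\end{lemma}

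\begin{proof}
If $s'$ lies between $s$ and $s''$, a linear function with
$n\cdot s>n\cdot s'$ is not minimal on $C$ at $s'$. This proves the first
assertion. Four pairwise antipodal points thus span a convex quadrilateral.
Consecutive vertices lie on parallel supporting lines of $C$, so their angles
sum to at most $\pi$. Equality must hold each time. Hence the quadrilateral
is a parallelogram whose sides support $C$, and it equals $C$.

Suppose there are infinitely many triples $(s_1^k,s_2^k,s_3^k)$, and let the
unit vector $n_{ij}^k=-n_{ji}^k$ be an outer normal at $s_i^k$. Passing to a
subsequence, we may assume that the points converge, that
$n_{ij}^k\to n_{ij}$, and that each sequence $(s_i^k)_k$ is constant or
injective. Say $(s_1^k)$ is injective. Normal cones at distinct points have
disjoint interiors, so the angle of the cone at $s_1^k$ tends to $0$. Hence
$n_{12}=n_{13}$. If $(s_2^k)$ were also injective, then $n_{21}=n_{23}$, and
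so $n_{31}=-n_{32}$. This is impossible, as no point of $C$ has two opposite
outer normals. So $s_2^k=s_2$ is constant, and likewise $s_3^k=s_3$.

The vector $m=n_{21}=n_{31}$ is an outer normal at both $s_2$ and $s_3$. The
vectors $n_{21}^k$ and $n_{31}^k$ tend to $m$, and
$n_{21}^k\cdot(s_2-s_3)\ge0\ge n_{31}^k\cdot(s_2-s_3)$. So for large $k$ the
cone they span contains $m$, and $-m$ is an outer normal at $s_1^k$. Thus $C$
has a side with outer normal $-m$. The supporting lines with normals $\pm m$,
together with two parallel supporting lines at $s_2$ and $s_3$, bound a
parallelogram that gives~(\ref{eq:pos}).
\end{proof}

\begin{lemma}\label{lem:rays}
Let $K_u,K_v,K_w$ touch pairwise and contain $p$, in this counterclockwise
order around $p$. Choose any separating lines. For $e\in\{uv,vw,wu\}$, let
$d_e$ be $n_e$ rotated clockwise by $\pi/2$. Then the three rays from $p$
with directions $d_e$ cut the plane into three convex sectors, each
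containing one of the shapes. In particular the $d_e$ span $\RR^2$, and they
satisfy a non-trivial linear relation with non-negative coefficients.
\end{lemma}

\begin{proof}
Put $y_{uv}=s_u-s_v$, $y_{vw}=s_v-s_w$ and $y_{wu}=s_w-s_u$. These vectors
span $\RR^2$ and sum to zero, and $n_e\cdot y_{e'}\le0$ for $e\ne e'$. Every
vector $y$ is a non-negative combination of two of them, so $n_e\cdot y\le0$
for some $e$. Applying this to $-y$, also $n_e\cdot y\ge0$ for some $e$.
Hence the cone $\{y: n_{wu}\cdot y\ge0\ge n_{uv}\cdot y\}$ and its two cyclic
analogues cover the plane. They are convex, have disjoint interiors, and
contain $K_u-p$, $K_v-p$ and $K_w-p$ respectively. Their boundary rays have
directions $d_e$.
\end{proof}

A \emph{frame} consists of three pairwise overlapping homothets with no
common point. It \emph{spans} each triangle that has one vertex in each of
its three pairwise intersections. The hole enclosed by such sets is studied
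in~\cite{LT21}. We need one more property of it, which is special to
homothets.

\begin{lemma}\label{lem:frame}
Let the frame $K_a,K_b,K_c$ span $\Delta_0$. There is a Jordan domain
$\Omega\subseteq\Delta_0$ whose boundary is divided by three \emph{corners}
into the arcs $Q_v=\cl\cap K_v$, $v\in\{a,b,c\}$. Near a point of $Q_v$ other
than a corner, $\cl$ coincides with the complement of the interior of $K_v$.
No homothet of $C$ contained in $\cl$ contains a corner.
\end{lemma}

\begin{proof}
Let $\Delta\subseteq\Delta_0$ be a spanned triangle of minimum area, with
vertices $p_{ab},p_{bc},p_{ca}$. It is not flat, since the middle vertex
would then lie in all three shapes. By minimality, the convex sets
$K_v\cap\Delta$ meet one another only at the vertices of $\Delta$. Each
contains one side of $\Delta$, and is either that side or is bounded by that
side and a convex arc. So $\Omega=\Delta\setminus(K_a\cup K_b\cup K_c)$ has
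the first two properties.

Suppose that a homothet $K\subseteq\cl$ contains $p_{ab}$, which we take as
the origin. Let $W$ be the tangent cone of $K$ there. As $K$ touches $K_a$
and $K_b$ at the origin, the interior of $W$ misses both. A ray in the
interior of $W$ starts in $\Omega$, so it must leave $\Omega$ through $K_c$.
By compactness, the two boundary rays of $W$ meet $K_c$ too, at points $q_1$
and $q_2$. If $W$ is a half-plane, then $0\in[q_1,q_2]\subseteq K_c$.
Otherwise, as $K_c$ is homothetic to $K$, some $q\in K_c$ satisfies
$K_c\subseteq q+W$. From $q_1-q,\,q_2-q\in W$ we get $-q\in W$. So $0$ is in
the convex hull of $q,q_1,q_2$. In both cases $p_{ab}\in K_c$, a
contradiction.
\end{proof}

The last tool is a standard open mapping lemma.

\begin{lemma}\label{lem:open}
Let $F_1,\dots,F_m$ be convex functions on $\RR^N$. Suppose that every choice
of subgradients $\xi_i\in\partial F_i(X^0)$ is linearly independent. Then
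$F=(F_1,\dots,F_m)$ is an open map on a neighborhood of $X^0$.
\end{lemma}

\begin{proof}
By compactness there is $\kappa>0$ such that $|\sum\omega_i\xi_i|>\kappa$ for
all unit vectors $\omega$, all $X$ near $X^0$ and all
$\xi_i\in\partial F_i(X)$. Take a closed ball in this neighborhood, with
center $X'$ and radius $\delta$, and let $|y-F(X')|<\kappa\delta$. The
function $|F(X)-y|+\kappa|X-X'|$ attains its minimum over the ball at an
interior point $X$. If $F(X)\ne y$, the chain rule for generalized
gradients~\cite[Section~2.3]{Cla83} gives a unit vector $\omega$ and
$\xi_i\in\partial F_i(X)$ with $|\sum\omega_i\xi_i|\le\kappa$. Hence
$F(X)=y$.
\end{proof}

By a theorem of Sz.-Nagy~\cite{SzN54} and Helly's theorem, a convex body
that is not a parallelogram has three pairwise intersecting translates with
no common point. Enlarging them slightly gives a frame. So the following
proposition shows that (ii) implies (i) in Theorem~\ref{thm:main}.

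\begin{proposition}\label{prop:main}
Assume that $C$ is not trapezoidal. Let $T$ be a triangulation with outer
vertices $a,b,c$, let $K_a,K_b,K_c$ be a frame spanning a triangle
$\Delta_0$, and let $\epsilon>0$. After being moved by less than $\epsilon$,
the frame extends to a simple representation of $T$ in which adjacent shapes
overlap and all inner shapes lie within distance $\epsilon$ of $\Delta_0$.
\end{proposition}

\begin{proof}
We use induction on the number of inner vertices, and we may assume that
there is at least one. Apply Theorem~\ref{thm:schramm} to the domain of
Lemma~\ref{lem:frame}, and write $K_v=Q_v$ for the proper inner sets. No such
set contains a corner. The shapes through any other point of $\cl$ touch
pairwise, so there are at most three of them by Lemma~\ref{lem:anti}. Thus
Lemma~\ref{lem:proper} applies, and the shapes $K_v$ represent a
triangulation $T'$. No bad face has an outer edge.

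\paragraph{Step 1: the constraints.}
A \emph{configuration} is a vector $X=(x_v,r_v)_{v\in V(T')}$, the outer
vertices included. Let $X^0$ be the present one, and let $E$ be the set of
inner edges of $T'$. With $h$ the support function of $C$, put
\[
F_{uv}(X)=\max_{|n|=1}\big(n\cdot(x_v-x_u)-r_uh(n)-r_vh(-n)\big)
\qquad(uv\in E).
\]
This function is convex. It is positive, zero or negative according as $K_u$
and $K_v$ are disjoint, touch or overlap. For a point $z$, let
$P_{u,z}(X)=x_u+r_u(z-x_u^0)/r_u^0$. This linear function of $X$ follows the
point of $K_u$ that is at $z$ in $X^0$. The subgradients of $F_{uv}$ at $X^0$
are convex combinations of the gradients of the maximizing terms. So each of
them has the form
\begin{equation}\label{eq:sub}
n_{uv}\cdot(P_{v,p_{uv}}-P_{u,p_{uv}}),
\end{equation}
where $n_{uv}\neq0$ is a separating normal and $p_{uv}$ is any point of
$K_u\cap K_v$.

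Fix an interior point $o_v$ of each $K_v$, and let $m_{uv}$ be $o_v-o_u$
rotated clockwise by $\pi/2$. For a bad face $f=uvw$ with bad point $p$,
define the linear function
\[
g_f=m_{uv}\cdot(P_{v,p}-P_{u,p})+m_{vw}\cdot(P_{w,p}-P_{v,p})
+m_{wu}\cdot(P_{u,p}-P_{w,p}).
\]
Since $n_{uv}\cdot(o_v-o_u)>0$, the vectors of Lemma~\ref{lem:rays} satisfy
$m_e\cdot d_e>0$ for every choice of separating lines.

\begin{claim}\label{cl:g}
If $X$ is close to $X^0$ and the three shapes of $f$ have a common point and
touch pairwise, then $g_f(X)=0$.
\end{claim}

Indeed, in $X^0$ these shapes have only the point $p$ in common, by
Lemma~\ref{lem:rays}. So their common point in $X$ is close to $p$, and it
gives an antipodal triple close to the one given by $p$. By
Lemma~\ref{lem:anti} the two triples coincide. Hence
$P_{u,p}(X)=P_{v,p}(X)=P_{w,p}(X)$.

\paragraph{Step 2: independence.}
List the bad faces $f_1,\dots,f_k$ by non-decreasing distance from the outer
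face in the dual of $T'$. Let $E_i$ be the set of edges of $f_i,\dots,f_k$,
so that $E_{k+1}=\emptyset$.

\begin{claim}\label{cl:indep}
Choose any subgradient of each $F_e$ at $X^0$.
\begin{itemize}
\item[(a)] These subgradients are linearly independent.
\item[(b)] For $i\le k$, those with $e\in E_i$ together with $g_{f_i}$ are
linearly independent.
\end{itemize}
\end{claim}

We prove both parts at once. In case (b), let $f=f_i$, let $p$ be its bad
point, and take $p_e=p$ for the three edges of $f$. In case (a), ignore every
mention of $f$ and $p$. Consider a linear relation with coefficient
$\omega_e$ on the subgradient (\ref{eq:sub}) of $F_e$, and coefficient
$\omega_0$ on $g_f$. Edges that are not involved get $\omega_e=0$. Define
\[
\eta_{uv}=\begin{cases}
\omega_{uv}n_{uv}+\omega_0m_{uv}&\text{if $uv$ is an edge of $f$,}\\
\omega_{uv}n_{uv}&\text{for the other edges of $E$,}\\
0&\text{if $uv$ is an outer edge,}
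\end{cases}
\qquad\qquad
\psi_{uv}(z)=\eta_{uv}\cdot(z-p_{uv}).
\]
The coefficients of $x_u$ and $r_u$ in the relation give
$\sum_v\eta_{uv}=0$ and $\sum_v\eta_{uv}\cdot p_{uv}=0$. Hence
$\sum_v\psi_{uv}=0$ for every $u$. As $\psi_{vu}=-\psi_{uv}$, we have a flow
on $T'$ whose values are affine functions.

Draw $T'$ through the points $p_e$ as in Lemma~\ref{lem:proper}. A flow on a
plane graph comes from a potential on the faces. So there are affine
functions $\Phi_{f'}$, one for each face $f'$, such that the left face of
$uv$ minus its right face gives $\psi_{uv}$. We take $\Phi=0$ on the outer
face. Then $\Phi=0$ on the three inner faces that have an outer edge. Note
that
\begin{equation}\label{eq:agree}
\text{if $e\in E$ is not an edge of $f$, the functions of its two faces
agree on $\ell_e$.}
\end{equation}

Let $U$ be the compact set obtained from $\cl$ by removing the interiors of
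the inner shapes. Before the push, the drawing meets $U$ only at the points
$p_e$. For any other $z\in U$, put $\varphi(z)=\Phi_{f'}(z)$, where $f'$ is
the face containing $z$ (for a sufficiently small push). Since
$\psi_e(p_e)=0$, the function $\varphi$ extends continuously to $U$. It
vanishes at the corners.

It also vanishes at $p$. Indeed, take a shortest dual path from the outer
face to $f$. No face before $f$ on this path is among $f_i,\dots,f_k$. So the
path crosses no edge of $E_i$ before its last step, and the face before $f$
has $\Phi=0$. The last edge $e$ crossed has $\psi_e(p)=0$.

Now let $z\in U$ be neither $p$ nor a corner. We check that $z$ is a convex
combination of other points of $U$, with $\varphi(z)$ equal to the same
combination of their values. Near $z$, the set $U$ is the complement of the
interiors of the shapes containing $z$.
\begin{itemize}
\item If $z$ lies in at most one shape, then $\varphi$ is affine near $z$,
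and $U$ contains a segment centered at $z$.
\item If $z$ lies in exactly two shapes $K_u,K_v$, then $U$ contains a
segment of $\ell_{uv}$ centered at $z$. The function $\varphi$ is affine on
it: either $z\neq p_{uv}$, or (\ref{eq:agree}) applies.
\item If $z$ is bad, then $U$ contains initial segments of the three rays of
Lemma~\ref{lem:rays}. Let $f'$ be the face containing $z$ after the push.
Near $z$, the ray with direction $d_e$ can only cross the edge $e$. It does
so only if $p_e=z$, and then $e$ is not an edge of $f$. By (\ref{eq:agree}),
$\varphi=\Phi_{f'}$ on all three segments. We conclude with the non-negative
relation among the $d_e$.
\end{itemize}
If the maximum of $\varphi$ were positive, a maximizer farthest from the
origin would contradict this property. The same holds for the minimum. Hence
$\varphi=0$ on $U$.

For each $e\in E$, the set $U$ contains a segment of $\ell_e$ starting at
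$p_e$ on which $\varphi$ is given by one of the two faces of $e$. If $e$ is
an edge of $f$, this segment lies on the ray with direction $d_e$, and the
face is the one other than $f$. Together with (\ref{eq:agree}), this shows
that for every face $f'\neq f$, the function $\Phi_{f'}$ vanishes on $\ell_e$
for each inner edge $e$ of $f'$. Three shapes cannot be pairwise separated by
one line, so the three lines of a face with no outer edge are not all equal.
Therefore $\Phi_{f'}=0$ for all $f'\ne f$.

It follows that $\eta_e=0$ unless $e$ is an edge of $f=uvw$, and that
$\eta_{uv},\eta_{vw},\eta_{wu}$ are all equal to one vector $\eta$. For these
three edges, $\eta\cdot d_e=\omega_0\,m_e\cdot d_e$. As $m_e\cdot d_e>0$, the
non-negative relation among the $d_e$ gives $\omega_0=0$. Then $\eta=0$,
because the $d_e$ span $\RR^2$. So all the $\omega_e$ vanish, and
Claim~\ref{cl:indep} is proved.

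\paragraph{Step 3: opening the bad faces.}
Let $\mathcal N$ be an arbitrarily small open neighborhood of $X^0$. By
Lemma~\ref{lem:open} and Claim~\ref{cl:indep}, we may assume that the map
$(F_e)_{e\in E}$ and the maps $((F_e)_{e\in E_i},g_{f_i})$ are open on
$\mathcal N$. We may also assume that Claim~\ref{cl:g} holds in $\mathcal N$,
that the outer shapes overlap pairwise there, and that pairs and triples of
shapes with empty intersection in $X^0$ keep this property.

For $i=1,\dots,k+1$ we find $X^i\in\mathcal N$ such that
\begin{itemize}
\item $F_e(X^i)=0$ for $e\in E_i$, and $F_e(X^i)<0$ for
$e\in E\setminus E_i$;
\item for $j<i$, the three shapes of $f_j$ have no common point.
\end{itemize}
The openness of $(F_e)_{e\in E}$ gives $X^1$. Given $X^i$ with $i\le k$,
there are configurations arbitrarily close to it with $F_e=0$ on $E_i$ and
$g_{f_i}\ne0$. By Claim~\ref{cl:g}, the shapes of $f_i$ then have no common
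point. A further, much smaller move makes $F_e$ negative on
$E_i\setminus E_{i+1}$ and keeps it zero on $E_{i+1}$. Strict inequalities
and empty intersections survive both moves, so we have obtained $X^{i+1}$.
The configuration $X^{k+1}$ is a simple representation of $T'$ in which
adjacent shapes overlap.

\paragraph{Step 4: filling the bad faces.}
Before choosing $\mathcal N$, fix pairwise disjoint closed disks $D_f$ of
radius less than $\epsilon$, centered at the bad points, each meeting only
the three shapes of its face. If $\mathcal N$ is small, $D_f$ meets no other
shape in $X^{k+1}$.

Moreover, any two shapes $K_u,K_v$ of $f$ overlap in the interior of $D_f$.
This is clear if $K_u\cap K_v$ is a point in $X^0$. If it is a segment, take
a point $q$ in its relative interior and in the interior of $D_f$. In all
nearby configurations, $K_u$ and $K_v$ lie in two half-planes with parallel
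boundaries, and coincide with them around $q$. As the shapes overlap, they do
so near $q$.

So the shapes of $f$ form a frame spanning a triangle interior to $D_f$, and
this survives small moves. Each triangulation to be inserted in a bad face
has fewer inner vertices than $T$. Insert them one after the other by the
induction hypothesis, with $\epsilon$ so small that the new shapes lie in
$D_f$ and the representation built so far remains valid. The new shapes meet
only each other and the shapes of $f$. This gives the required
representation of $T$.
\end{proof}

\section{Representations with trapezoidal bodies}\label{sec:trap}

From now on $C$ satisfies (\ref{eq:pos}). A homothet $x+rC$ has a horizontal
\emph{base} of length $r$, height $r$ and area at least $r^2/2$. It also has
a horizontal \emph{top side} of length $\sigma r$, where $\sigma>0$ depends
only on $C$. We will use the following property several times.
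\begin{itemize}
\item[($*$)] If a homothet contains a point, it contains the vertical segment
from this point down to its base.
\end{itemize}

The next proposition completes the proof of Theorem~\ref{thm:main}. Its proof
ends with a length--area argument of the kind used by Rodin and
Sullivan~\cite{RS87}.

\begin{proposition}\label{prop:neg}
Some planar triangulation has no simple representation with homothets of $C$.
\end{proposition}

\begin{proof}
Choose $m$ with $\sum_{k=2}^m1/k>400/\sigma^2$. Take the vertices $(i,j)$
with $i\in\mathbb Z_{2m+2}$ and $1\le j\le2m+1$, and call $j$ the \emph{row}.
Join $(i,j)$ to $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ whenever these exist.
Add a vertex $v$ adjacent to the first row and a vertex $v'$ adjacent to the
last row. Suppose that this triangulation has a simple representation, and
draw it by Lemma~\ref{lem:draw}. By symmetry we may assume that the unbounded
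face is incident neither with $v$ nor with the rows $1,\dots,m$. Normalize so
that $K_v=C$, and measure distances in the maximum norm.

Let $\Sigma$ be the closed vertical half-strip above the top side of $K_v$.
If a neighbor of $v$ contains $z\in\Sigma$, then by $(*)$ it contains the
projection of $z$ on this top side. By simplicity, no two neighbors of $v$
meet in $\Sigma$. The cycle formed by the first row is drawn inside the
shapes of that row. It avoids $K_v$ and surrounds it, so it contains an arc
crossing $\Sigma$ from left to right. This arc is connected, so it lies in a
single shape $K_u$, say with $u=(0,1)$. Its ends $q,q'$ are at distance at
least $\sigma$. They are outside $K_v$, and they lie on edges incident with
$u$.

For $2\le k\le m$, let $P_k$ be the path formed by the vertices $(i,j)$ with
$\max(|i|,j)=k$. These paths are disjoint, and $P_k$ has $4k-1$ vertices.
Together with $v$, it forms a cycle that has $q$ and $q'$ on its bounded
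side. We claim that
\[
\sum_{w\in P_k}r_w\ge\sigma .
\]
Otherwise the convex hull $D$ of the shapes of $P_k$ has diameter less than
$\sigma$. The cycle is drawn in $D\cup K_v$. This set is star-shaped, since
$D$ meets $K_v$, so it contains the bounded side of the cycle. Then
$q,q'\in D$, a contradiction.

Take the shortest initial part of $P_k$ whose sizes $r_w$ sum to at least
$\sigma$. Each of its shapes has a point within distance $\sigma$ of $K_v$.
So it contains a homothet of size $r'_w=\min(r_w,\sigma)$ lying in
$[-2,3]^2$. As $\sum r'_w\ge\sigma$, the Cauchy--Schwarz inequality shows
that the areas of these homothets sum to at least $\sigma^2/(8k)$. No point
is covered three times, so $\sum_{k=2}^m\sigma^2/(8k)\le2\cdot25$. This
contradicts the choice of $m$.
\end{proof}

We turn to Theorem~\ref{thm:nonsimple}. By Theorem~\ref{thm:main} we may
assume that $C$ is trapezoidal but not boxed. Let $[L(y),R(y)]$ be the chord
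of $C$ at height $y$. The function $L$ is convex and non-decreasing, and $R$
is concave and non-increasing. Both are $2$-Lipschitz on $[0,1/2]$. As $C$ is
not boxed, at least one of them is strictly monotone on $[0,1]$.

\begin{lemma}\label{lem:junction}
Three pairwise antipodal points of $C$ consist of the two ends of the base
and a point of the top side.
\end{lemma}

\begin{proof}
By $(*)$, an outer normal with negative vertical component occurs only on the
base. One of the two vertical supporting lines meets $C$ only on the base.
Hence every antipodal pair has a point on the base, and every triple has two.
These two are the ends of the base. The third point is off the base, so its
normals lie in the closed upper half-plane. Being antipodal to both ends, it
has a normal with non-negative horizontal component and a normal with
non-positive horizontal component. These are not opposite, so $(0,1)$ is a
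normal there as well.
\end{proof}

Holes are now replaced by regions that are open at the top. Let $K_a,K_b,K_c$
intersect pairwise, and let $t$ be the level of the top side of $K_c$. They
form a \emph{notch} if the following hold.
\begin{itemize}
\item The bases of $K_a$ and $K_b$ are strictly between the base of $K_c$ and
level $t$. Their mid-heights are strictly above level $t$.
\item At level $t$, the chord of $K_a$ is strictly to the left of the chord
of $K_b$. The closed segment $I$ between them lies in the relative interior
of the top side of $K_c$.
\end{itemize}
Both conditions survive small moves. The \emph{depth} $H$ of the notch is the
distance from level $t$ to the lower of the two mid-heights.

Put two translates of $C$ on top of a third one, with their bases meeting at
the midpoint of its top side, and lower them slightly. This gives notches
with $|I|/H$ arbitrarily small. So Theorem~\ref{thm:nonsimple} follows from
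the next proposition.

\begin{proposition}
Let $T$ be a triangulation with outer vertices $a,b,c$ and $n$ inner
vertices. Let $K_a,K_b,K_c$ be a notch with $5^n|I|<H$, and let $\epsilon>0$.
After being moved by less than $\epsilon$, the notch extends to an
intersection representation of $T$ in which adjacent shapes overlap and all
inner shapes are at distance less than $5^n|I|$ from $I$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ a slight enlargement suffices.

\paragraph{Step 1: packing the notch.}
Let $\Omega$ be the region between $K_a$ and $K_b$ and between the levels $t$
and $t+H$. Apply Theorem~\ref{thm:schramm} with $Q_c=I$, with $Q_b$ the right
boundary of $\Omega$, and with $Q_a$ its left and upper boundary. At level
$t+y$ the width of $\cl$ is at most $|I|+4y$. So a set with its base at that
level does not rise above level $t+5y+|I|$. Each inner vertex is joined to
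$c$ by a path with at most $n$ inner vertices. Hence no inner set rises above
level $t+(5^n-1)|I|/4$. In particular the inner sets miss the upper boundary
of $\Omega$, and all their points are at distance less than $5^n|I|$ from
$I$.

An inner shape containing an end of $I$ has an end of its base there, and
there is at most one such shape for each end. At every other point of $\cl$
the shapes containing it touch pairwise. So Lemma~\ref{lem:proper} applies,
and we get a triangulation $T'$. By this description and
Lemma~\ref{lem:junction}, every bad point $p$ has the following form. It lies
on the top side of a \emph{supporting} shape $K_s$. At the level of $p$, it
is the right end of the chord of a shape $K_u$ and the left end of the chord
of a shape $K_w$. The bases of $K_u$ and $K_w$ are strictly above the base of
$K_s$ and not above $p$. Their mid-heights are strictly above $p$.

\paragraph{Step 2: opening the bad points.}
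Partition $V(T')$ into classes $V_1,\dots,V_k$ according to the level of the
base, from lowest to highest. For $j=1,\dots,k$, perform the following two
moves, every move being much smaller than all the previous ones.
\begin{itemize}
\item Enlarge each shape of $V_j$ about the midpoint of its top side.
\item Translate all the shapes of $V_{j+1}\cup\dots\cup V_k$ downwards by a
common amount.
\end{itemize}
Small moves create no intersection, and the first move destroys none. For the
second move, consider a translated shape that meets a fixed one. By $(*)$,
its base has a point in the fixed shape. That shape has a strictly lower
base, so by $(*)$ again the point stays in it. Thus we still have a
representation of $T'$.

Consider a bad point with $s\in V_j$. Before round $j$, its three shapes are
only translated together. The first move of round $j$ puts their common point
in the relative interior of the top side of $K_s$. The second move lowers
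$K_u$ and $K_w$. Since $L$ or $R$ is strictly monotone, their chords at the
level of that side become disjoint. The three shapes now form a notch, and
the later moves preserve it. Its segment is as short and as close to $p$ as
we wish, while its depth stays bounded away from $0$. Finally, enlarge all
shapes very slightly so that adjacent ones overlap.

\paragraph{Step 3: filling the bad faces.}
As in the proof of Proposition~\ref{prop:main}, fix beforehand small disjoint
disks around the bad points, each meeting only three shapes. If the moves of
Step~2 are small enough, the induction hypothesis applies to each new notch
that has to be filled, and it places the new shapes inside the corresponding
disk. Filling these notches one after the other, with sufficiently small
values of $\epsilon$, gives the required representation of $T$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} settles which convex bodies can replace the triangle
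in Theorem~\ref{thm:GLP}. In particular, cutting an arbitrarily small tip off
a triangle, parallel to the opposite side, destroys the property. The
obstruction in Proposition~\ref{prop:neg} has to depend on $C$. Indeed, a
given planar graph has a simple representation with overlapping triangles,
and this representation survives the removal of small enough tips.

Without simplicity our classification is not complete.
Theorem~\ref{thm:nonsimple} covers all bodies that are not boxed, and
parallelograms fail. We do not know which of the remaining boxed bodies
represent every planar graph. The first open case is a square with one corner
cut off.

\end{document}
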